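\documentclass[reqno,letterpaper,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\e{\epsilon}
\def\tensor{\otimes}
\newcommand{\mx}[1]{\mathbf{#1}}
\newcommand{\bits}[1]{\{0,1\}^{#1}}

\begin{document}

\title{Explicit Quantum States that are Almost Maximally Entangled}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometric measure of entanglement $E$ of a random state in $(\C^n)^{\tensor m}$ is close to its largest possible value, and Friedland and Kemp proved the same for random Boson states. Explicit examples have lagged far behind: for fixed $m$ and large $n$, they stop at about $\frac m2\log_2 n$. For every $\e>0$, we give a deterministic polynomial time construction of states with $E\ge (m-O(m^\e))\log_2 n$, uniformly in $n$. For qubits, the states are prepared by explicit circuits of polynomial size. We also construct Boson states whose entanglement is within a factor $1-o(1)$ of the Friedland--Kemp upper bound whenever $\min\{n,m\}\to\infty$. Both results come from an explicit circuit that turns every product state of $m$ sites into almost exactly uniform random outcomes on all but $O(m^\e)$ of the sites.
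\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Nearly every state of a large quantum system is highly entangled, but it is hard to exhibit one that is. The {\em geometric measure of entanglement} $E(\Psi)$ of a state $\Psi\in(\C^n)^{\tensor m}$ is $-\log_2$ of its largest squared overlap with a product state; it is at most $(m-1)\log_2 n$. Gross, Flammia, and Eisert \cite{GFE09} showed that a random state of $m$ qubits has $E\ge m-O(\log m)$, and that such states are useless for measurement-based computation. Friedland and Kemp \cite{FK18} treated {\em Boson} states, i.e.\ symmetric tensors. They proved that every Boson state satisfies
\begin{equation}\label{e.FK}
E(\Psi)\le\log_2 d_{n,m},\qquad d_{n,m}=\binom{m+n-1}{m},
\end{equation}
and that, for fixed $n$, most of them come within $O(\log\log d_{n,m})$ of this bound. Derksen and Makam \cite{DM18} sharpened both concentration results, and showed that $E\ge(m-1)\log_2n-O(1)$ is attainable for fixed $m$. None of these proofs produces a particular state. The problem of constructing explicit, highly entangled states is posed in both \cite{GFE09} and \cite{DM18}.

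It is easy to get half of the way: $\lfloor m/2\rfloor$ maximally entangled pairs have $E=\lfloor m/2\rfloor\log_2n$. To our knowledge, for no fixed $m$ has an explicit family been shown to exceed $(\frac m2+o(1))\log_2n$ as $n\to\infty$. There is a well-known obstruction; cf.\ \cite{HW08,ZCH10}. Regard $\Psi\tensor\overline\Psi$ as a state of $m$ sites of dimension $n^2$. Its overlap with the product of $m$ standard maximally entangled vectors, one in each site, is $n^{-m/2}$. Hence
\begin{equation}\label{e.barrier}
E(\Psi\tensor\overline\Psi)\le m\log_2 n\qquad\text{for every }\Psi.
\end{equation}
So no lower bound for $E$ that is additive under tensor products and invariant under conjugation can exceed $\frac m2\log_2n$. This rules out, for instance, the bounds obtained by flattening $\Psi$ to a matrix.

More is known for fixed $n$ and $m\to\infty$. The determinant tensors of \cite{DM18} are shown there to come within $O(m/\log m)$ of the maximum. Randomized constructions include the tree states of \cite{GFE09}, random stabilizer states, for which $E\ge m-O(\sqrt m\log m)$ \cite{GHH24}, and random members of a state design of high order, for which $E\ge m-O(\log m)$ \cite{Low09}. Our first theorem is deterministic, and it covers all $n$ and $m$ at once.

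\begin{theorem}\label{t.main}
For every $\e>0$ there are a constant $C$ and a deterministic algorithm which, given $n\ge2$ and $m\ge1$, computes in time polynomial in $n^m$ a real state $\Psi\in(\C^n)^{\tensor m}$ with
\begin{equation}\label{e.main}
E(\Psi)\ge(m-Cm^\e)\log_2n.
\end{equation}
Moreover, if $n$ is a power of $2$, one can compute deterministically, in time polynomial in $m\log_2n$, a quantum circuit that maps every standard basis vector to a real state satisfying \eqref{e.main}. In particular, explicit circuits of polynomial size prepare $m$ qubit states with $E\ge m-Cm^\e$.
\end{theorem}

For Boson states with $n$ fixed, \eqref{e.FK} is attained up to an additive constant depending on $n$ by the polynomials of Ryll and Wojtaszczyk \cite{RW83}. Orthonormal bases of such polynomials are constructed in \cite{Bou85,GFR26,WZZ26}. Our second theorem handles the remaining case, in which the number of particles and the number of modes both grow, at arbitrary relative rates.

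\begin{theorem}\label{t.boson}
For every $\e>0$ there are a constant $C$ and a deterministic algorithm which, given $n\ge2$ and $m\ge1$, computes in time polynomial in $d_{n,m}$ an $m$ Boson state $\Psi$ on $\C^n$ with
\[ E(\Psi)\ge\Big(1-\frac{C}{\min\{n,m\}^{1-\e}}\Big)\log_2d_{n,m}. \]
\end{theorem}

Both theorems follow from a stronger, two-sided statement. A single explicit circuit extracts almost all of the available randomness from every product state, with small {\em relative} error in the probability of each outcome.

\begin{theorem}\label{t.uniform}
For every $\e>0$ there is a constant $C$ with the following property. Given $n=2^q\ge2$, $m\ge1$ and $0<\eta\le\frac12$, one can compute deterministically, in time polynomial in $mq+\log_2(1/\eta)$, an integer
\[ 0\le r\le\min\{mq,\ Cm^\e\log_2(n/\eta)\} \]
and a real quantum circuit $U$ on $mq$ qubits, such that
\[ 1-\eta\le 2^{mq-r}\,\big\|(\langle c|\tensor\mathrm{Id})\,U(\mx x_1\tensor\cdots\tensor\mx x_m)\big\|^2\le1+\eta \]
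for all unit vectors $\mx x_1,\ldots,\mx x_m\in\C^n$ and all $c\in\bits{mq-r}$.
\end{theorem}

\begin{remark}\begin{itemize}
\item[(1)] By \cite[Theorem 1]{GFE09}, an NP search problem that can be solved in polynomial time using local measurements on one of our $m$ qubit states can be solved classically in randomized time $2^{O(m^\e)}$.
\item[(2)] Since our states are real, \eqref{e.barrier} gives $E(\Psi\tensor\Psi)\le(1+O(m^{\e-1}))E(\Psi)$ for large $m$, uniformly in $n$. This is an explicit and asymptotically maximal failure of additivity.
\item[(3)] The $2^{mq-r}$ density matrices $2^{-r}U^\ast(|c\rangle\langle c|\tensor\mathrm{Id})U$ are mutually orthogonal. Yet under any fully separable measurement, their outcome probabilities are within a factor $1\pm\eta$ of those of the maximally mixed state. This is an explicit scheme for hiding classical data among $m$ parties, at a rate tending to $1$; cf.\ \cite{HLS05} for random multiparty schemes.
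\item[(4)] The constant $C$ is very large, and we obtain nothing for small $m$, such as $m=3$. Nor do we reach the bound $m-O(\log m)$ of random qubit states, which is what the question in \cite{GFE09} ultimately asks for.
\end{itemize}\end{remark}

Here is the idea of the proof. A small quantum memory visits the sites in turn, and rotates each one by a pseudorandom unitary whose seed is read from the memory. The memory is not random, and in the worst case it supplies bad seeds. However, it cannot be concentrated on a small set both before and after a Hadamard transform. We schedule Hadamard transforms like the carries of a binary counter, so that the memory behaves as a weak random source in all but one of $N$ consecutive periods. An incidence theorem then converts such a source into good seeds at all times outside a set of small fractional dimension. The exceptional period and the exceptional times are protected recursively by other parts of the memory. (The incidence theorem is false over the ring $\F\times\F$, so the argument does not apply to $\Psi\tensor\overline\Psi$.) Finally, we make the outcomes uniform by classical post-processing, and iterate along a tree, as is done with random gates in \cite{GFE09}. Uncertainty principles were combined with extractors and sum-product estimates in \cite{Ind07,GLR10}, to construct almost Euclidean subspaces of $\ell_1$. Other sources are credited where they are used.

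\section{Background and Notation}

\subsection{Geometric Measure of Entanglement}

We write $\|\cdot\|$ for the Euclidean norm of a vector or tensor, and for the operator norm of a linear map. The factors of $(\C^n)^{\tensor m}$ are called {\em sites}. The {\bf spectral norm} and the entanglement of a nonzero tensor $T$ are
\[ \|T\|_\infty=\max_{\|\mx x_1\|=\cdots=\|\mx x_m\|=1}|\langle T,\mx x_1\tensor\cdots\tensor\mx x_m\rangle|,\qquad E(T)=\log_2\frac{\|T\|^2}{\|T\|_\infty^2}. \]
To {\em compute} a state means to compute the coordinates of a positive multiple of it. These coordinates will be signed square roots of rational numbers.

\subsection{Boson Quantum States}

A Boson state is a unit vector in the space $S^m(\C^n)$ of symmetric tensors, which has dimension $d_{n,m}$. This space has an orthonormal basis $\hat{\mx e}_\beta$, indexed by the $n$-tuples $\beta$ of nonnegative integers with sum $m$, such that
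\begin{equation}\label{e.power}
\mx v^{\tensor m}=\sum_\beta\sqrt{m!/\beta!}\;\mx v^\beta\,\hat{\mx e}_\beta .
\end{equation}
We use two standard facts about $T\in S^m(\C^n)$, namely Banach's theorem \cite{Ban38} and the averaging identity behind \eqref{e.FK}; both can be found in \cite{FK18}. With $d\mx v$ the uniform probability measure on the unit sphere, they state that
\begin{equation}\label{e.Banach}
\|T\|_\infty=\max_{\|\mx v\|=1}|\langle T,\mx v^{\tensor m}\rangle|,\qquad
\int|\langle T,\mx v^{\tensor m}\rangle|^2\,d\mx v=\frac{\|T\|^2}{d_{n,m}}.
\end{equation}

\subsection{Explicit Maps and Circuits}

A family of maps between bit strings is {\bf explicit} if it can be evaluated in deterministic polynomial time. Arithmetic in $\F_{2^s}$, identified linearly with $\bits s$, is explicit \cite{Sho90}. The {\em density} of a set of strings of a given length is its probability under the uniform distribution.

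A family of unitaries is {\bf explicit} if its member on $t$ qubits can be written, in deterministic time polynomial in $t$, as a product of Hadamard gates, sign changes $|u\rangle\mapsto(-1)^{f(u)}|u\rangle$, and permutations $|u\rangle\mapsto|\pi(u)\rangle$, with $f$, $\pi$, $\pi^{-1}$ given by Boolean circuits. Reversible computation \cite{Ben73} turns such a product into a polynomial size circuit of Hadamard, NOT and Toffoli gates, with ancillas that begin and end in the state $|0\rangle$. These are the circuits meant in our theorems. The inverse of an explicit unitary is explicit. Its matrix is an integer matrix times a power of $2^{-1/2}$, and can be written down in time $2^{O(t)}$.

\subsection{Limited Independence and Extractors}

The values of a uniformly random polynomial of degree $<t$ over $\F_{2^s}$ are uniform and $t$-wise independent. Taking one bit of each value gives $t$-wise independent unbiased bits, indexed by $\bits s$, from a seed of $ts$ bits.

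If $Z$ is a real polynomial of degree at most $2$ in independent unbiased signs, and $p$ is a positive integer, Bonami's inequality \cite{Bon70} gives
\begin{equation}\label{e.Bonami}
\mathbb E Z^{2p}\le(2p)^{2p}(\mathbb EZ^2)^p.
\end{equation}
Since $Z^{2p}$ has degree at most $4p$, this also holds for $4p$-wise independent signs.

The following is a special case of \cite[Theorem 1.5]{GUV09}.

\begin{theorem}[Guruswami--Umans--Vadhan]\label{t.GUV}
There is an absolute positive integer $C_0$ such that, for positive integers $\ell,\Lambda$ with $\log_2\ell\le\Lambda$, there is an explicit map
\[ \mathrm{Ext}\colon\bits{4\ell}\times\bits{C_0\Lambda}\to\bits\ell \]
with the following property. If $u$ is uniform on a set of at least $2^{2\ell}$ strings, and $y$ is uniform and independent of $u$, then $\mathrm{Ext}(u,y)$ is within total variation distance $2^{-\Lambda}$ of uniform.
\end{theorem}

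Consequently, if $B\subseteq\bits\ell$ has density at most $2^{-\Lambda}$, then
\begin{equation}\label{e.sampler}
\#\big\{u\colon\mathbb P_y(\mathrm{Ext}(u,y)\in B)>2^{1-\Lambda}\big\}<2^{2\ell}.
\end{equation}
Throughout, we put $\alpha=(C_0+3)/(C_0+4)$.

\subsection{Incidences over Finite Fields}

We use the Szemer\'edi--Trotter type theorem of \cite{BKT04,BGK06}, in the form stated as the Incidence Theorem in \cite{Zuc07}.

\begin{theorem}[Incidence Theorem]\label{t.incidence}
There is an absolute constant $\delta_0>0$ with the following property. Let $\F=\F_{2^p}$ with $p$ prime, and let $1\le M\le|\F|^{1.9}$. Then at most $M$ points and at most $M$ lines in $\F^2$ have $O(M^{3/2-\delta_0})$ incidences.
\end{theorem}

Larger $M$ are covered by an elementary estimate; cf.\ \cite{Vin11}. For a set $\mathcal P$ of points, counting points and pairs of points on lines gives
\[ \sum_{\text{all lines }l}\Big(\#(l\cap\mathcal P)-\frac{\#\mathcal P}{|\F|}\Big)^2=|\F|\,\#\mathcal P-\frac{(\#\mathcal P)^2}{|\F|}. \]
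By the Cauchy--Schwarz inequality, there are at most $M^2/|\F|+M|\F|^{1/2}$ incidences. For $|\F|^{1.9}\le M\le|\F|^{1+\alpha}$, this is at most $M^{2-1/(1+\alpha)}+M^{1+1/3.8}$, and both exponents are less than $\frac32$. We may therefore fix an absolute constant $0<\delta\le\frac13$ such that the number of incidences is
\begin{equation}\label{e.incidence}
O\big(M^{\frac32(1-\delta)}\big)\qquad\text{whenever }1\le M\le|\F|^{1+\alpha}.
\end{equation}

\section{Proofs of the Theorems}

\subsection{Choice of Parameters}\label{s.parameters}

Most of the work is to build a circuit for a fixed number of sites of large dimension. Fix an integer $k\ge7$. For an integer $D\ge2$, let $G$ be the least integer with $(1-\delta)^G\le\frac1{5D}$. Put $t_0=0$ and $t_g=(3k)^g$ for $1\le g\le G$, and define
\[ N=2^D,\qquad h=k(t_G+2),\qquad\kappa=Dh,\qquad K=N^h=2^\kappa,\qquad Y=K^{1/k}=N^{t_G+2}. \]
Since $G=O(\log D)$, both $\kappa$ and $(3/2)^G$ grow at most polynomially in $D$. We fix $D$ so large that
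\begin{equation}\label{e.parameters}
129\kappa\le N^{1/k},\qquad(C_0+4)\,\kappa\,(3/2)^G\le N.
\end{equation}
In particular, $G\le N$, $N^{1/k}\ge5$, and $Y\ge4N\ge8\kappa$. All of these numbers depend only on $k$.

The sites have dimension $n=2^q$, where $q$ is a multiple of $K$, and we put
\[ \Lambda=Y^3q,\qquad\ell=Y\Lambda=Y^4q. \]
Until the end of Section \ref{s.uniform}, $q$ is sufficiently large in terms of $k$, asymptotic notation refers to $q\to\infty$, and implied constants may depend on $k$.

An {\bf interval of level $i$}, for $0\le i\le h$, is a subset of $[K]=\{1,\ldots,K\}$ of the form $\{uN^i+1,\ldots,(u+1)N^i\}$ with $u$ an integer. The word {\em interval} always refers to one of these sets. We think of the elements of $[K]$ as times.

\subsection{Flattening a Single Vector}

We first need unitaries that spread out any given vector, with a very small failure probability relative to the length of the seed. We use randomized Hadamard transforms as in \cite{AC09}, and reduce the dimension gradually as in \cite{KMN11}.

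For $1\le i\le\kappa$, let $s_i=q/2^{i-1}$, an even integer. Let $\mathcal F$ be the $\F_2$-vector space of tuples $f=(f_i,f_i')_{i=1}^\kappa$ of functions $f_i,f_i'\colon\bits{s_i}\to\F_2$. For $f\in\mathcal F$, we define a unitary $V_f$ on $q$ qubits in $\kappa$ stages. Stage $i$ acts on the last $s_i$ qubits. It applies the signs $(-1)^{f_i}$, then Hadamard gates on all $s_i$ qubits, then the signs $(-1)^{f_i'}$, and finally Hadamard gates on the first $s_i/2$ of these qubits.

\begin{lemma}\label{l.flatten}
Let $\Lambda'$ be a positive integer multiple of $q$ with $\Lambda'\le\ell$. There is a map $\phi\colon\bits{128\kappa\Lambda'}\to\mathcal F$ such that, for all $f\in\mathcal F$, $a\in\bits q$, and unit vectors $\mx x\in\C^n$,
\[ \mathbb P_\sigma\Big(\sqrt n\,\big|\langle a|V_{f+\phi(\sigma)}|\mx x\rangle\big|>n^{1/K}\Big)\le2^{-\Lambda'}, \]
where $\sigma$ is uniform. Given $\sigma$, each component of $\phi(\sigma)$ can be evaluated in time polynomial in $q$.
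\end{lemma}

\begin{proof}
Let $p_i=16\Lambda'/s_i$; this is an integer, bounded in terms of $k$. We use disjoint parts of $\sigma$ to generate the $2\kappa$ components of $\phi(\sigma)$, making the two functions of stage $i$ each $4p_i$-wise independent. Each function takes $4p_is_i=64\Lambda'$ bits. Adding the fixed tuple $f$ preserves these independence properties.

Put $\mx x^{(1)}=\mx x$. Let $\mx x^{(i+1)}$ be obtained by applying stage $i$ to $\mx x^{(i)}$, and then contracting the first $s_i/2$ qubits with the corresponding bits of $a$. Later stages do not touch those qubits, so the amplitude $\langle a|V_{f+\phi(\sigma)}|\mx x\rangle$ is a coordinate of $\mx x^{(\kappa+1)}$. We claim that, conditionally on the earlier stages,
\begin{equation}\label{e.stage}
\|\mx x^{(i+1)}\|^2\le2\cdot2^{-s_i/2}\|\mx x^{(i)}\|^2
\end{equation}
except with probability $O(2^{-3\Lambda'})$.

Write $s=s_i$ and $p=p_i$. We may assume $\|\mx x^{(i)}\|=1$. Let $\mx y$ be the unit vector obtained after the first signs and Hadamard gates. Each coordinate of $\mx y$ is a linear form in the signs, with mean square $2^{-s}$. Apply \eqref{e.Bonami} to its real and imaginary parts. By Markov's inequality, its squared modulus exceeds $2^{-3s/4}$ with probability $O(2^{-ps/4})=O(2^{-4\Lambda'})$. There are $2^s\le2^{\Lambda'}$ coordinates. So, except with probability $O(2^{-3\Lambda'})$, we have $|y_{uv}|^2\le2^{-3s/4}$ for all $u,v\in\bits{s/2}$.

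Fix such a $\mx y$. For $4p$-wise independent unbiased signs $\omega_{uv}$, we have
\[ 2^{s/2}\|\mx x^{(i+1)}\|^2=\sum_v\Big|\sum_u\omega_{uv}y_{uv}\Big|^2=1+Z,\qquad Z=\sum_v\sum_{u\ne u'}\omega_{uv}\omega_{u'v}\,y_{uv}\overline{y_{u'v}}. \]
Here $\mathbb EZ^2\le2\sum_v(\sum_u|y_{uv}|^2)^2\le2\cdot2^{-s/4}$. By \eqref{e.Bonami}, $\mathbb P(Z>1)=O(2^{-4\Lambda'})$, which proves the claim.

With probability at least $1-2^{-\Lambda'}$, then, \eqref{e.stage} holds for all $i$. Since $\sum_is_i/2=q-q/K$, in this event $n\|\mx x^{(\kappa+1)}\|^2\le Kn^{1/K}\le n^{2/K}$.
\end{proof}

\subsection{Distributing the Seeds}

Next we derive many seeds from a single string, in such a way that very few strings produce a large set of bad seeds. Sum-product and incidence theorems were used to condense weak random sources in \cite{BKSSW10,Zuc07}. We need a variant with many outputs, of which at most one fails.

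\begin{lemma}\label{l.SL2}
Let $\F=\F_{2^p}$ with $p$ prime, and let $\tau_j$ be at most $K$ distinct elements of $\F$. Let $B_j\subseteq\F^2$ be sets of size at most $M$, where $1\le M\le|\F|^{1+\alpha}$. Then the number of matrices $S\in\mathrm{SL}_2(\F)$ such that $S\binom1{\tau_j}\in B_j$ for at least two values of $j$ is $O(M^{\frac32(1-\delta)})$.
\end{lemma}

\begin{proof}
Fix $j\ne j'$. The matrix $S$ is determined by $u=S\binom1{\tau_j}$ and $v=S\binom1{\tau_{j'}}$, and $\det(u,v)=\tau_{j'}-\tau_j\ne0$. For each $v\ne0$, this equation confines $u$ to a line, and different $v$ give different lines. Now apply \eqref{e.incidence}, and sum over the at most $K^2$ pairs $j,j'$.
\end{proof}

\begin{proposition}\label{p.seeds}
There is an integer $w$, with $w\ge\ell$ and $\kappa w\le Y^5q$, such that the following holds. For each interval $J$ of level at least $t_G$, there are explicit maps
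\[ \sigma_j\colon\bits{Dw}\to\bits\ell,\qquad j\in J, \]
with this property. Given any sets $B_j\subseteq\bits\ell$ of density at most $2^{-\Lambda}$, there is a set $X\subseteq\bits{Dw}$ with $\#X\le2^{w/4}$ such that, for each $z\notin X$, the set $\{j\in J\colon\sigma_j(z)\in B_j\}$ is covered by at most $Y^2/N$ single times together with a family of disjoint intervals $I\subsetneq J$ satisfying
\[ \sum_I|I|^{1/k}\le\frac{|J|^{1/k}}N. \]
\end{proposition}

\begin{proof}
Put $\lambda_G=(C_0+4)\ell$. For $g=G,\ldots,1$, let $p_g$ be the largest prime with $2p_g\le\lambda_g$, and put $\lambda_{g-1}=3p_g-1$. These primes are $O(q)$, so they can be found in polynomial time. We have $\lambda_{g-1}\le\frac32\lambda_g$, and the prime number theorem gives
\begin{equation}\label{e.lengths}
2p_g=(1+o(1))\lambda_g,\qquad\lambda_{g-1}=(\tfrac32+o(1))\lambda_g.
\end{equation}
Let $w=\lfloor\lambda_0/D\rfloor$. Since $(3/2)^G\ge(1-\delta)^{-G}\ge5D$, we have $w\ge\ell$. By \eqref{e.parameters}, $\kappa w\le N\ell\le Y^5q$.

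\smallskip
{\em The maps.} Form a tree, ordered by inclusion, whose nodes in generation $g=0,\ldots,G$ are the $N^{t_g}$ intervals in $J$ of length $|J|N^{-t_g}$. Each node in generation $g$ receives a label in $\bits{\lambda_g}$. The label of the root is $z$, padded with zeros.

Consider a node in generation $g-1$, and let $\F=\F_{2^{p_g}}$. Prefix its label with the bit $1$, and read the result as $(x_1,x_2,x_3)\in\F^3$; thus $x_1\ne0$. This encodes the label injectively as
\[ S=\begin{pmatrix}x_1&x_2\\x_3&(1+x_2x_3)/x_1\end{pmatrix}\in\mathrm{SL}_2(\F). \]
Index the children of the node by distinct elements $\tau\in\F$. The child $\tau$ receives the label $S\binom1\tau$, padded with zeros to length $\lambda_g$.

At the leaves we compose an extractor with limited independence, as in the samplers of \cite{XZ25}. Read the label of a leaf $I$ as a pair $(u,\pi)$, where $u\in\bits{4\ell}$ and $\pi$ is a polynomial of degree $<Y$ over $\F_{2^{C_0\Lambda}}$. Identify the times $j\in I$ with distinct elements of this field, and set
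\[ \sigma_j(z)=\mathrm{Ext}(u,\pi(j)). \]

\smallskip
{\em The exceptional set.} Call a string $(u,\pi)$ {\em bad} for a leaf $I$ if $\mathrm{Ext}(u,\pi(j))\in B_j$ for at least $Y$ times $j\in I$. Recursively, call a string bad for an internal node if, used as its label, it gives bad labels to at least two children.

By \eqref{e.sampler} and the $Y$-wise independence of the values of $\pi$, the bad labels of a leaf have density at most
\[ K2^{-2\ell}+K^Y2^{(1-\Lambda)Y}=O(2^{-\ell}). \]
So their number is $O(2^{\alpha\lambda_G})$. We claim that the number of bad labels of any node in generation $g$ is at most
\[ M_g=2^{(\alpha(1-\delta)^{G-g}+o(1))\lambda_g}, \]
uniformly in the sets $B_j$. We have just shown this for $g=G$. Suppose that it holds for $g$. Since $2\alpha<1+\alpha$, \eqref{e.lengths} gives $M_g\le|\F_{2^{p_g}}|^{1+\alpha}$. By Lemma \ref{l.SL2}, a node in generation $g-1$ has $O(M_g^{\frac32(1-\delta)})$ bad labels, which by \eqref{e.lengths} is the claim for $g-1$.

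Let $X$ consist of those $z$ that give the root a bad label. Then
\[ \#X\le2^{(\alpha/(5D)+o(1))\lambda_0}\le2^{w/4}. \]

\smallskip
{\em The covering.} Let $z\notin X$. Call a node {\em live} if neither it nor any of its ancestors has a bad label. Our family of intervals consists of the children of live nodes that have bad labels. These intervals are disjoint. Each live node contributes at most one, so at most $N^{t_{g-1}}$ of them lie in generation $g$. Since $t_g/k\ge t_{g-1}+2$,
\[ \sum_I|I|^{1/k}\le|J|^{1/k}\sum_{g=1}^GN^{t_{g-1}-t_g/k}\le\frac G{N^2}|J|^{1/k}\le\frac{|J|^{1/k}}N. \]
Every other time lies in a live leaf. The live leaves together contain at most $N^{t_G}Y\le Y^2/N$ times $j$ with $\sigma_j(z)\in B_j$.
\end{proof}

\subsection{A Circuit with Small Memory}

We now come to the central estimate. The {\em memory} consists of $Y^5$ additional sites, i.e.\ $Y^5q$ qubits.

\begin{proposition}\label{p.core}
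There is an explicit unitary $W$, acting on the memory and $K$ sites, with the following property. For any unit vector $\mx v$ in the memory and any unit vectors $\mx x_1,\ldots,\mx x_K\in\C^n$, the function
\[ P(a)=n^K\big\|(\mathrm{Id}\tensor\langle a|)\,W(\mx v\tensor\mx x_1\tensor\cdots\tensor\mx x_K)\big\|^2,\qquad a\in(\bits q)^K, \]
satisfies:
\begin{itemize}
\item[(a)] $P(a)\le n^{2Y^3}$ for all $a$;
\item[(b)] for each $j$, the matrix of values of $P$, with rows indexed by $(a_1,\ldots,a_j)$ and columns by $(a_{j+1},\ldots,a_K)$, has rank at most $n^{2Y^5}$.
\end{itemize}
\end{proposition}

\begin{proof}
{\em The circuit.} Choose disjoint registers $\mathsf R_0,\ldots,\mathsf R_{\kappa-1}$ in the memory, each of $w$ qubits. Any remaining memory qubits are left untouched, and are omitted from the notation. For $1\le i\le h$, the $i$th {\em bank} consists of $\mathsf R_{(i-1)D},\ldots,\mathsf R_{iD-1}$. Basis states are written $|z\rangle$, where $z=(z_1,\ldots,z_h)$ and $z_i\in\bits{Dw}$ is the content of bank $i$.

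Put $\Lambda_i=(129\kappa)^{i-1}\Lambda$ and $\ell_i=128\kappa\Lambda_i$. By \eqref{e.parameters}, $\ell_i\le(129\kappa)^h\Lambda\le\ell$. Since $\Lambda_{i+1}\ge\Lambda_i+\ell_i$, we also have
\begin{equation}\label{e.priority}
\Lambda_i\ge\Lambda+\ell_1+\cdots+\ell_{i-1}.
\end{equation}
Let $\phi_i$ be the map of Lemma \ref{l.flatten} for $\Lambda'=\Lambda_i$. We regard it as a map on $\bits\ell$ that reads only the first $\ell_i$ bits. For $i>t_G$ and $j\in[K]$, let $\sigma_{i,j}$ be the map $\sigma_j$ that Proposition \ref{p.seeds} provides for the interval of level $i-1$ containing $j$. Define
\[ f_j(z)=\sum_{i=t_G+1}^h\phi_i(\sigma_{i,j}(z_i))\in\mathcal F. \]
For $1\le j<K$, let $\mathrm{val}(j)$ be the exponent of $2$ in $j$, and let $H_j$ apply Hadamard gates to all qubits of $\mathsf R_{\mathrm{val}(j)}$.

The circuit $W$ runs through the times $j=1,\ldots,K$. At time $j$ it applies $\sum_z|z\rangle\langle z|\tensor V_{f_j(z)}$ to the memory and site $j$; then, if $j<K$, it applies $H_j$. Only the signs in $V_f$ depend on $f$, so $W$ is explicit.

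Given $a$ and the vectors $\mx x_j$, define diagonal operators on the memory by
\[ A_j=\sum_z\sqrt n\,\langle a_j|V_{f_j(z)}|\mx x_j\rangle\;|z\rangle\langle z|;\qquad\text{thus }\|A_j\|\le\sqrt n. \]
For an interval $I=\{u,\ldots,u'\}$, let $A_I=A_{u'}H_{u'-1}A_{u'-1}\cdots H_uA_u$. Then $P(a)=\|A_{[K]}\mx v\|^2$. Splitting this product after time $j$ expresses $P(a)$ as the trace of a product of two operators on the memory, one depending only on $a_1,\ldots,a_j$ and the other only on $a_{j+1},\ldots,a_K$. The space of such operators has dimension $n^{2Y^5}$, which proves (b).

For (a), since $K^{1/k}=Y$, it suffices to show that every interval $I$ satisfies
\begin{equation}\label{e.induction}
\|A_I\|\le n^{Y^2|I|^{1/k}}.
\end{equation}
We use induction on the level $i$ of $I$. If $i\le t_G$, then $|I|\le Y$, and the bound $\|A_I\|\le n^{|I|/2}$ suffices.

Let $i>t_G$, and put $b=Y^2N^{(i-1)/k}$, so that $Y^2\le b\le Y^3$. The interval $I$ is the union of $N$ intervals $J$ of level $i-1$, which we call {\em periods}. By induction, $\|A_J\|\le n^b$ for each period. The operators $H_j$ occurring in $A_I$ act only on banks $1,\ldots,i$. Hence $A_I$ is block diagonal with respect to $z_{i+1},\ldots,z_h$, and we fix these values from now on. In the same way, each $A_J$ is block diagonal with respect to $z_i$. Denote its blocks by $A_J(z_i)$.

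\smallskip
{\em Step 1: almost all blocks of a period are small.} For $j\in I$, let $B_j$ be the set of $\sigma\in\bits\ell$ for which there exist seeds $\sigma^{(i')}\in\bits{\ell_{i'}}$, $t_G<i'<i$, such that
\[ f=\sum_{t_G<i'<i}\phi_{i'}(\sigma^{(i')})+\phi_i(\sigma)+\sum_{i'>i}\phi_{i'}(\sigma_{i',j}(z_{i'})) \]
satisfies $\sqrt n\,|\langle a_j|V_f|\mx x_j\rangle|>n^{1/K}$. By Lemma \ref{l.flatten}, a union bound over the seeds $\sigma^{(i')}$, and \eqref{e.priority}, the density of $B_j$ is at most $2^{-\Lambda}$. If $\sigma_{i,j}(z_i)\notin B_j$, then the block of $A_j$ corresponding to $z_i$ has norm at most $n^{1/K}$, because its diagonal entries obey this bound for all contents of the lower banks.

For each period $J$, let $X_J$ be the set given by Proposition \ref{p.seeds} for these $B_j$. Let $z_i\notin X_J$. Factor $A_J(z_i)$ along the covering intervals, the exceptional single times outside them, and the remaining times. Apply the induction hypothesis to the first, the bound $\sqrt n$ to the second, and the bound $n^{1/K}$ to the third. The $H_j$ between these factors are unitary. We obtain
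\[ \|A_J(z_i)\|\le n^{Y^2|J|^{1/k}/N}\cdot n^{Y^2/N}\cdot n^{|J|/K}\le n^{3b/N}. \]
Write $A_J=A_J'+A_J''$, where $A_J''$ consists of the blocks with $z_i\in X_J$, and $A_J'$ of the others. Then
\begin{equation}\label{e.split}
\|A_J'\|\le n^{3b/N},\qquad\|A_J''\|\le n^b.
\end{equation}
Expanding each period in this way writes $A_I$ as a sum of $2^N$ terms. The $N+1$ terms with at most one factor $A_J''$ each have norm at most $n^{4b}$.

\smallskip
{\em Step 2: terms with two exceptional periods are negligible.} Consider a term containing $A_{J_1}''$ and $A_{J_2}''$, where $J_1$ precedes $J_2$. Let $\rho$ be the largest value of $\mathrm{val}(j)$ for $\max J_1\le j<\min J_2$. It is attained at a unique $j_0$, because between two integers of equal valuation there is one of larger valuation. Now $\max J_1$ is a multiple of $N^{i-1}$, and no $j$ in this range is a multiple of $N^i$. So $\mathsf R_\rho$ belongs to bank $i$, and $j_0$ is the last time of a period.

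For $u=1,2$, let $Q_u$ be the projection onto the span of those basis states of $\mathsf R_\rho$ that occur as the $\mathsf R_\rho$-component of an element of $X_{J_u}$. There are at most $2^{w/4}$ such states, and
\[ A_{J_1}''=Q_1A_{J_1}'',\qquad A_{J_2}''=A_{J_2}''Q_2. \]
Apart from $H_{j_0}$, every factor standing between $A_{J_1}''$ and $A_{J_2}''$ commutes with $Q_1$ and $Q_2$: it is either block diagonal with respect to $z_i$, or a Hadamard transform on another register. We may therefore replace $H_{j_0}$ by $Q_2H_{j_0}Q_1$ without changing the term. On $\mathsf R_\rho$, this matrix has at most $2^{w/2}$ nonzero entries, each of modulus $2^{-w/2}$. Hence
\[ \|Q_2H_{j_0}Q_1\|\le2^{-w/4}; \]
this is the uncertainty principle of \cite{DS89}. By \eqref{e.split}, the whole term has norm at most $n^{Nb}2^{-w/4}$. This is at most $1$, since $w\ge Y^4q\ge4NY^3q\ge4Nbq$.

\smallskip
Combining the two steps, we find
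\[ \|A_I\|\le(N+1)n^{4b}+2^N\le n^{5b}\le n^{N^{1/k}b}=n^{Y^2|I|^{1/k}}. \]
This proves \eqref{e.induction}, and with it (a).
\end{proof}

\subsection{Making the Outcomes Uniform}\label{s.uniform}

Proposition \ref{p.core}(a) already passes the barrier at one half. To iterate the construction without accumulating losses, we must replace the factor $n^{2Y^3}$ by a factor close to $1$. We do this with a reversible version of the generator of Impagliazzo, Nisan, and Wigderson \cite{INW94}.

\begin{proposition}\label{p.block}
There is an explicit unitary on $K+Y^5$ sites with the following property. Apply it to any product state, and measure all but the last $Y^6$ sites in the standard basis. Then the probability of each outcome is between $1-\frac1n$ and $1+\frac1n$ times its probability under the uniform distribution.
\end{proposition}

\begin{proof}
We apply $W$, using $Y^5$ of the sites as memory, and then a permutation of the strings $a$. The function $P$ of Proposition \ref{p.core} has mean $1$, since $W$ is unitary.

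Let $s=3Y^5q$. For $2s<\lambda\le Kq$ and $y=(\xi,\zeta)\in\F_{2^s}^2$, let $\gamma(y)$ consist of the first $\lambda$ bits of $(\xi,\zeta,\xi\zeta,\xi^2\zeta,\ldots)$. As in \cite{AGHP92}, every nonzero $\theta\in\bits\lambda$ satisfies
\begin{equation}\label{e.bias}
\big|\mathbb E_y(-1)^{\theta\cdot\gamma(y)}\big|\le Kq\,2^{-s}.
\end{equation}
Indeed, $\theta\cdot\gamma(y)=\mathrm{Tr}(\theta_0\xi+\zeta\pi(\xi))$, where $\mathrm{Tr}$ is the field trace, $\theta_0\in\F_{2^s}$, $\pi$ is a polynomial of degree at most $\lambda$, and $(\theta_0,\pi)\ne(0,0)$. If $\pi=0$, the average over $\xi$ vanishes. Otherwise, the average over $\zeta$ vanishes unless $\xi$ is a root of $\pi$.

We {\em merge} two strings $u,u'$ of equal length $\lambda$ as follows. If $\lambda\le2s$, we retain their concatenation. If $\lambda>2s$, there are unique $y\in\bits{2s}$ and $c\in\bits{\lambda-2s}$ with
\[ u'=u+\gamma(y)+(0^{2s},c). \]
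We then {\em output} $c$ and {\em retain} $(u,y)$. In either case merging is an explicit bijection with explicit inverse, and the retained string has length at most $\min\{2\lambda,\lambda+2s\}$.

Merge $a_1,\ldots,a_K$ in adjacent pairs, then merge the retained strings in adjacent pairs, and so on for $\kappa$ rounds. This gives a bijection $a\leftrightarrow(\mx c,u)$, where $\mx c$ lists all the outputs and the last retained string $u$ has length at most $q+2s\kappa$. Apply this permutation after $W$, and measure $\mx c$. The probability of a given $\mx c$, divided by its uniform probability, is $\mathbb E_uP(a(\mx c,u))$.

Fix $\mx c$. We compare this average with $\mathbb E_aP(a)=1$ by performing the $K-1$ merges one at a time. At each intermediate point, $[K]$ is divided into consecutive blocks. Each block has a retained string, which together with $\mx c$ determines the $a_j$ in that block. We average $P$ over independent uniform choices of the retained strings.

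A concatenation does not change this average. For any other merge, fix the strings of all blocks except the two being merged. Then $P$ becomes a matrix $M(u,u')$, which by Proposition \ref{p.core} has entries in $[0,n^{2Y^3}]$ and rank at most $n^{2Y^5}$. Expand
\[ M(u,u')=\sum_{\theta,\theta'}\widehat M(\theta,\theta')(-1)^{\theta\cdot u+\theta'\cdot u'}. \]
The matrix $\widehat M$ has the same rank as $M$, and its Hilbert--Schmidt norm is $(\mathbb EM^2)^{1/2}\le n^{2Y^3}$. So its trace norm, which bounds $\sum_\theta|\widehat M(\theta,\theta)|$, is at most $n^{Y^5+2Y^3}$. By \eqref{e.bias},
\begin{align*}
\big|\mathbb E_{u,y}M\big(u,u+\gamma(y)+(0^{2s},c)\big)-\mathbb E_{u,u'}M(u,u')\big|
&\le Kq\,2^{-s}\sum_{\theta\ne0}|\widehat M(\theta,\theta)|\\
&\le Kq\,n^{2Y^3-2Y^5}.
\end{align*}
Summing over the merges gives $|\mathbb E_uP(a(\mx c,u))-1|\le K^2q\,n^{2Y^3-2Y^5}\le\frac1n$.

The memory and $u$ together occupy at most $Y^5q+q+6\kappa Y^5q\le Y^6q$ qubits. Move them to the end, along with enough bits of $\mx c$ to make exactly $Y^6q$ qubits. Leaving these extra bits unmeasured preserves the relative error bound.
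\end{proof}

\subsection{Proof of Theorem \ref{t.uniform}}\label{s.tree}

From now on $q\ge1$ is arbitrary, and implied constants depend only on $\e$. Choose $k\ge\max\{7,12/\e\}$, take the parameters of Section \ref{s.parameters}, and put $K'=K+Y^5$. Then $Y^6=K^{6/k}\le(K')^{\e/2}$. Let $q_0$ be the least multiple of $Kq$ that is at least $\log_2(4m/\eta)$ and exceeds the threshold beyond which Proposition \ref{p.block} holds. Thus $q_0=O(q+\log(m/\eta))$. Put $q_i=Y^{6i}q_0$.

Combine the original sites into larger sites of $q_0$ qubits, and set aside the fewer than $q_0$ qubits left over. We now proceed in rounds $i=0,1,2,\ldots$, where round $i$ begins with at most $m/(K')^i$ sites of $q_i$ qubits each. Divide these into groups of $K'$, and set aside the fewer than $K'$ sites left over. To each group, apply the unitary and the measurement of Proposition \ref{p.block}, with $q_i$ in place of $q$. The $Y^6$ unmeasured sites of a group form one site of round $i+1$. We stop when no site remains.

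Every qubit is eventually either measured or set aside. The number set aside is
\[ r\le q_0+K'\sum_{i\colon(K')^i\le m}Y^{6i}q_0\le(1+2K'm^{\e/2})q_0=O\big(m^\e\log_2(n/\eta)\big). \]

Different groups are processed separately. Hence, conditionally on all earlier outcomes, the sites at the start of each round are in a pure product state, and Proposition \ref{p.block} applies to every group. There are at most $m$ groups in all. So the probability of any complete list of outcomes, divided by its uniform probability $2^{r-mq}$, lies between
\[ (1-2^{-q_0})^m\ge1-\eta\qquad\text{and}\qquad(1+2^{-q_0})^m\le e^{\eta/4}\le1+\eta. \]
Measured qubits are never used again, so all measurements may be postponed to the end. Let $U$ be the product of the unitaries used, followed by the permutation that moves the qubits set aside to the last $r$ positions. Each group has at most $mq$ qubits, so $U$ is explicit. This proves the theorem. \qed

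\subsection{Proof of Theorem \ref{t.main}}

We may assume $\e<1$. Suppose first that $n=2^q$, and take $U$ from Theorem \ref{t.uniform} with $\eta=\frac12$. For every basis vector $|a\rangle$ and every product state,
\[ |\langle a|U(\mx x_1\tensor\cdots\tensor\mx x_m)|^2\le\tfrac32\,2^{r-mq}. \]
Hence $E(U^\ast|a\rangle)\ge mq-r-1$, and $U^\ast$ is the required circuit.

For general $n$, and for Bosons, we use the following consequence of the construction.

\begin{corollary}\label{c.sketch}
For all $n\ge2$ and $m\ge1$ there is a linear map $L\colon(\C^n)^{\tensor m}\to\C^R$ with real matrix, where $R\le n^{O(m^\e)}$, such that
\[ \tfrac12\le\|L(\mx x_1\tensor\cdots\tensor\mx x_m)\|^2\le\tfrac32\qquad\text{for all unit vectors }\mx x_1,\ldots,\mx x_m. \]
In time $n^{O(m^\e)}$, one can construct an arithmetic circuit over the integers that evaluates $L(\mx x_1\tensor\cdots\tensor\mx x_m)$ up to a fixed positive factor. Each of its intermediate values is a multilinear form in a subset of the $\mx x_j$, whose coefficients have bit length polynomial in $m\log_2n$.
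\end{corollary}

\begin{proof}
Embed $\C^n$ in $\C^{2^q}$ as a coordinate subspace, where $q=\lceil\log_2n\rceil$. Take $U$ as above, and let $L$ be the restriction of $2^{(mq-r)/2}(\langle0|\tensor\mathrm{Id})U$. Theorem \ref{t.uniform} gives the inequalities.

On a product vector, $L$ is evaluated by following the rounds of Section \ref{s.tree}, with every outcome set to $0$. For each group, we form the tensor product of its input vectors and apply a submatrix of its unitary. At the end, we form the tensor product of the vectors set aside. There are $O(m)$ such operations, and each involves $O(m^\e q)$ qubits, so all the matrices can be written down in time $n^{O(m^\e)}$. Omitting the factors $2^{-1/2}$ from the polynomially many Hadamard gates makes all coefficients integers of polynomial bit length.
\end{proof}

Regard the rows of $L$ as tensors $T_1,\ldots,T_R$. Then $\|T_i\|_\infty^2\le\frac32$ for each $i$. The standard basis vectors are product states, so $\sum_i\|T_i\|^2\ge\frac12n^m$. A row $T$ of largest norm therefore satisfies
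\[ E(T)\ge m\log_2n-\log_2(3R)\ge(m-O(m^\e))\log_2n. \]
It can be found in time polynomial in $n^m$, by evaluating $L$ on the standard basis. \qed

\subsection{Proof of Theorem \ref{t.boson}}

Again assume $\e<1$. Put $\mu=\min\{n,m\}$, $\nu=\max\{n,m\}$ and $d=d_{n,m}$. We will construct a nonzero $T\in S^m(\C^n)$ with
\begin{equation}\label{e.boson}
E(T)\ge\log_2d-O(\mu^\e\log_2\nu),
\end{equation}
in time polynomial in $d$ and $\nu^{\mu^\e}$. The sites will be either the particles or the modes, whichever are fewer.

Suppose that $m\le n$. Take $L$ from Corollary \ref{c.sketch}, and let $T_i\in S^m(\C^n)$ be the symmetrization of its $i$th row. Then $\langle T_i,\mx v^{\tensor m}\rangle$ is the $i$th coordinate of $L(\mx v^{\tensor m})$. By \eqref{e.Banach},
\[ \|T_i\|_\infty^2\le\frac32,\qquad\sum_{i=1}^R\|T_i\|^2=d\int\|L(\mx v^{\tensor m})\|^2\,d\mx v\ge\frac d2. \]
So a $T_i$ of largest norm has $E(T_i)\ge\log_2d-\log_2(3R)$, which gives \eqref{e.boson}. To compute the $T_i$, run the arithmetic circuit with all $\mx x_j$ equal to a vector $\mx v$ of indeterminates. Each intermediate value is a homogeneous polynomial of degree at most $m$, and so has at most $d$ coefficients. The coordinates of $T_i$ are then read off from \eqref{e.power}.

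Now suppose that $m>n$. Take $L$ from Corollary \ref{c.sketch} for $n$ sites of dimension $m+1$, so that $R\le(m+1)^{O(n^\e)}$. Define an isometry
\[ \iota\colon S^m(\C^n)\to(\C^{m+1})^{\tensor n},\qquad\iota(\hat{\mx e}_\beta)=|\beta_1\rangle\tensor\cdots\tensor|\beta_n\rangle. \]
For $\zeta\in\C$, let $\chi(\zeta)=\sum_{j=0}^m\zeta^j|j\rangle/\sqrt{j!}$; then $\|\chi(\zeta)\|^2\le e^{|\zeta|^2}$. Comparing coefficients with \eqref{e.power} gives
\[ \iota(\mx v^{\tensor m})=\sqrt{\frac{m!}{m^m}}\int_0^{2\pi}e^{-\mathrm im\theta}\bigotimes_{j=1}^n\chi\big(\sqrt m\,e^{\mathrm i\theta}v_j\big)\,\frac{d\theta}{2\pi}. \]
If $\|\mx v\|=1$, the integrand is a product vector of squared norm at most $e^m$. Thus, by Stirling's inequality,
\[ \|L\iota(\mx v^{\tensor m})\|^2\le\frac32\cdot\frac{m!\,e^m}{m^m}\le\frac32\,e\sqrt m. \]
Let $T_1,\ldots,T_R\in S^m(\C^n)$ be the rows of $L\iota$. By \eqref{e.Banach}, $\|T_i\|_\infty^2\le\frac32e\sqrt m$. Each $\iota(\hat{\mx e}_\beta)$ is a product state, so $\sum_i\|T_i\|^2=\sum_\beta\|L\iota(\hat{\mx e}_\beta)\|^2\ge d/2$. Hence a $T_i$ of largest norm has $E(T_i)\ge\log_2d-\log_2(3eR\sqrt m)$, which again gives \eqref{e.boson}. It is found by evaluating $L$ on the $d$ vectors $\iota(\hat{\mx e}_\beta)$.

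It remains to compare $\log_2\nu$ with $\log_2d$. Let $j=\min\{n-1,m\}$. Then $\mu/2\le j\le\mu$ and $n+m-1\ge\max\{2j,\nu\}$, so
\[ d=\binom{n+m-1}j\ge\Big(\frac{n+m-1}j\Big)^j\ge\max\{2,\nu/\mu\}^{\mu/2}. \]
It follows that
\[ \log_2\nu\le\log_2(2\mu)\cdot\max\{1,\log_2(\nu/\mu)\}\le\frac{2\log_2(2\mu)}\mu\log_2d. \]
In particular $\nu^{\mu^\e}\le d^{O(1)}$, so the running time is polynomial in $d$. Applying \eqref{e.boson} with $\e/2$ in place of $\e$ now yields $E(T)\ge(1-O(\mu^{\e-1}))\log_2d$, as required. \qed

\end{document}
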